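\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm e}
\newcommand{\Cfpp}{C_{\mathrm{fpp}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[FPP with long-range correlations via fractional moments]{First passage percolation with long-range correlations: a short proof via fractional moments}
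\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andres and Pr\'evost on the positivity of the time constant, and on the lower tail of the distance, in first passage percolation with long-range correlations on $\bbZ^d$, $d\geq2$. One induction, based on Jensen's inequality, replaces their two multiscale arguments. Under their first decoupling condition it gives a slightly better bound from a weaker assumption. Under their second condition, which only decouples small sets, the original statement is false in general. We prove a corrected version and construct a stationary and mixing counterexample.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Positivity of the time constant}
In first passage percolation (FPP), each edge $e\in E_d$ of the lattice $\bbZ^d$, $d\geq 2$, carries a random passage time $t_e^\om\in[0,\infty]$. The object of study is the pseudo-metric
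\[
d^\om(x,y)=\inf_{\pi}t(\pi),\qquad t(\pi)=\sum_{e\in\pi}t^\om_e,
\]
where $\pi$ runs over the simple paths from $x$ to $y$; see \cite{ADH} for background. For ergodic and integrable passage times, $d^\om(0,nx)/n$ converges almost surely to the time constant $\mu(x)$. In the i.i.d.\ case, Kesten \cite{Ke} showed that $\mu$ is positive exactly when the edges with zero passage time form a subcritical percolation. Criteria of the same kind are known for Boolean models \cite{GT} and under stretched-exponential mixing \cite{DG}.

Andres and Pr\'evost \cite[Theorem~2.2]{AP} treated models with polynomial correlations. They assume a decoupling inequality with sprinkling, in one of two forms called {\bf P3} and {\bf P3'}, and that large annuli are unlikely to be crossed in zero time. They then bound the probability that $d^\om(0,nx)$ is at most a small multiple of $n$. The purpose of this paper is to give a simpler proof, see Theorem~\ref{thm:main}. The following special case illustrates the result. Let $\phi$ be the Gaussian free field on $\bbZ^d$, $d\geq3$, and let $h_*$ be the critical level for percolation of $\{x:\phi_x\geq h\}$.

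\begin{theorem}\label{thm:gff}
Let $h>h_*$, $\gamma>3$ and $t^\om_{\{x,y\}}=\frac12(\mathbf 1_{\{\phi_x<h\}}+\mathbf 1_{\{\phi_y<h\}})$. There are $c,C>0$ such that, for all $x\in\bbZ^d\setminus\{0\}$ and $n\geq2$, we have $\mu(x)\geq c$ and
\[
\bbP\big(d^\om(0,nx)\leq cn\big)\leq C\exp\Big(-\frac{cn}{(\log n)^{\gamma\mathbf 1_{d=3}}}\Big).
\]
\end{theorem}

In \cite[Theorem~1.2]{AP} this bound is obtained for $\gamma>4$. For random interlacements, Pr\'evost \cite{Pr} has since found the exact asymptotics in dimension three, by methods specific to that model.

\subsection{Idea of the proof}
A path across a cube of side about $2^k$ crosses two separated cubes of about half that size, and the two passage times add up. Decoupling therefore squares the Laplace transform of the crossing time from one scale to the next, up to an additive error. The difficulty is that this error may be much larger than $\exp(-2^k)$, and then it destroys the estimate. In \cite[Lemma~2.6]{AP} this is overcome by an induction on sums of arbitrarily many independent copies of the crossing time, together with a large deviation bound on the number of copies for which decoupling fails. That argument needs a strengthened decoupling inequality.

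We instead lower the Laplace parameter from scale to scale, so that the bound we propagate stays above the error. By Jensen's inequality, lowering the parameter loses nothing in the linear lower bound on the crossing time. No independent copies are needed, the usual decoupling inequality for products suffices, and the same induction works under {\bf P3'}.

Almost dyadic scales with summable sprinkling are due to Popov and Teixeira \cite[Section~7]{PT} and are also the basis of \cite{AP}. A Laplace transform with a fixed parameter, expanded into products with small supports, is used under {\bf P3'} in \cite[Section~2.4]{AP}. Fractional moments are a familiar tool for disordered systems, see e.g.\ \cite{AM}.

\subsection{Two corrections to the statement}
Theorem~2.2 of \cite{AP} is not true exactly as printed. First, without shift invariance the assumption on annuli has to be uniform in space. This changes nothing for stationary models, see Remark~\ref{rk:compare}-(ii). Second, {\bf P3'} decouples sets of cardinality $L^\xi$ at distance of order $L$, for some $\xi>1$. If $\xi\geq d$ we obtain the original conclusion. If $\xi<d$ we need a polynomial rate in the assumption on annuli. Proposition~\ref{prop:counter} shows that without a rate the conclusion fails for all $d\geq3$ and $1<\xi<d$, even for stationary and mixing models. The one case that we neither prove nor disprove is {\bf P3'} with $d=2$, $\xi<2$ and no rate.

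Section~\ref{sec:fpp} contains the general statement and its complete proof. Section~\ref{sec:examples} contains the application to the Gaussian free field and the counterexample. The letters $c$ and $C$ stand for positive constants whose values may vary from line to line.

\section{First passage percolation with long-range correlations}\label{sec:fpp}

\subsection{Results}
We use the setting of \cite{AP}. A configuration $\om\in\Omega=\Omega_E^{E_d}\times\Omega_V^{\bbZ^d}$ assigns to edges and vertices values in partially ordered measurable spaces $\Omega_E$ and $\Omega_V$. The passage time of $e=\{x,y\}$ is
\[
t_e^\om=\mathbf t\big(\om_{|\cN+x},\om_{|\cN+y},\om_e\big)\in[0,\infty],
\]
where $\cN\subset E_d\cup\bbZ^d$ is finite and $\mathbf t$ is measurable, monotone, and symmetric in its first two arguments. Let $(\bbP^u)_{u\in I}$ be probability measures on $\Omega$, indexed by an open interval $I$. In this section distances and diameters refer to $|\cdot|_\infty$. We write $Q(x,L)$ for the ball of radius $L$ around $x$ in $\bbZ^d$. When a cube serves as the support of a function of $\om$, it is understood to include the edges between its vertices.

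\smallskip\noindent
{\bf P1} {\it (Invariance and ergodicity).} Each $\bbP^u$ is invariant and ergodic under every non-zero lattice shift.

\smallskip\noindent
{\bf P2} {\it (Monotonicity).} The map $u\mapsto\bbE^u[f]$ is non-decreasing for each increasing $f:\Omega\to[0,1]$.

\smallskip
The two decoupling conditions ask for constants $R_P,L_P,C_P,\chi>0$ and $\xi>1$ with the following property. Let $R\geq R_P$, $L\geq L_P$ and $u,\hat u\in I$ with $u\geq\hat u+R^{-\chi}$. Let $S_1,S_2$ be sets of the form specified below with $\dist(S_1,S_2)\geq RL$. Then
\begin{equation}\label{eq:dec}
\bbE^{\hat u}[f_1f_2]\leq\bbE^u[f_1]\,\bbE^u[f_2]+\exp\big(-C_PF(L)\big)
\end{equation}
for all increasing $f_i:\Omega\to[0,1]$ supported on $S_i$. The same holds for decreasing $f_i$ with $u$ and $\hat u$ exchanged.

\smallskip\noindent
{\bf P3} {\it (Decoupling of cubes).} Here $S_i=Q(x_i,L^\xi)$ with $x_i\in\bbZ^d$, and $F(L)=\exp(a(\log L)^\eps)$ for some constants $a,\eps>0$.

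\smallskip\noindent
{\bf P3'} {\it (Decoupling of small sets).} Here $S_i$ consists of at most $L^\xi$ vertices and edges of some cube $Q(x_i,L^\xi)$, and $F(L)=L^\xi$.

\smallskip
Our {\bf P3} is of the type introduced in \cite{DRS}, and it follows from the condition with that name in \cite{AP}. Indeed, the latter provides an event $G$ with $\bbP^{\hat u}(G^c)\leq\exp(-C_PF(L))$ such that, for each increasing event $A$ depending on $(\om_{|S_1},\om_{|S_2})$, the probability $\bbP^{\hat u}(G\cap A)$ is at most that of $A$ when the two restrictions are sampled independently from $\bbP^u$. Take $A=\{f_1>s_1,f_2>s_2\}$ and integrate over $(s_1,s_2)\in[0,1]^2$ to get \eqref{eq:dec}. The decreasing case is identical.

For $L\in\bbN$ let $\tau_L(x)$ be the least passage time of a path from $Q(x,L)$ to $Q(x,2L)^c$, and set
\[
q_u(L)=\lim_{\eta\downarrow0}\,\sup_{x\in\bbZ^d}\bbP^u\big(\tau_L(x)\leq\eta\big).
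\]
If $\bbP^u$ is shift invariant, $q_u(L)$ is the probability that $Q(0,L)$ is connected to $Q(0,2L)^c$ by edges with zero passage time.

\begin{theorem}\label{thm:main}
Assume {\bf P2} and one of the following.
\begin{enumerate}
\item[(i)] {\bf P3} holds. In this case let $\kappa=0$, fix $\gamma>a(1+1/\chi)$, and let $g(L)=L\wedge\big((\log L)^{-\gamma}F(L)\big)$, with $g(1)=1$.
\item[(ii)] {\bf P3'} holds. In this case let $\kappa=6d\,(d/\xi-1)_+$ and $g(L)=L$.
\end{enumerate}
Assume also that
\begin{equation}\label{eq:annulus}
\liminf_{L\to\infty}L^\kappa q_u(L)=0\qquad\text{for all }u\in I.
\end{equation}
Then for each $u\in I$ there are $c_1,c_2,\Cfpp>0$ such that
\begin{equation}\label{eq:main}
\bbP^u\Big(\inf_{|y|_\infty\geq n}d^\om(0,y)\leq\Cfpp\, n\Big)\leq c_1\exp\big(-c_2\,g(n)\big)\qquad\text{for all }n\in\bbN.
\end{equation}
If moreover {\bf P1} holds and the passage times are $\bbP^u$-integrable, then the time constant satisfies $\mu_u(x)\geq\Cfpp$ for all $x\in\bbZ^d\setminus\{0\}$.
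\end{theorem}

The last assertion follows from \eqref{eq:main} with $y=nx$, since $g(n)\to\infty$.

\begin{remark}\label{rk:compare}
(i) The bound under {\bf P3} in \cite[Theorem~2.2]{AP} corresponds to $\gamma=\delta(1+a+a/\chi)$ with $\delta>1$, so it is contained in \eqref{eq:main}. A possible route to positivity of $\mu_u$ from product inequalities such as \eqref{eq:dec}, with a weaker tail bound, was suggested by Sapozhnikov, see \cite[Remark~2.3-(iii)]{AP}.

(ii) In \cite{AP}, condition \eqref{eq:annulus} is stated with $\sup_x\bbP^u(\tau_L(x)=0)$ in place of $q_u(L)$. The two agree under shift invariance, and also when the non-zero passage times are bounded away from zero. In general the supremum has to be taken before the limit in $\eta$, and the proofs in \cite{AP} use this uniformity at the first scale. For example, the deterministic times $t_{\{x,y\}}=1/(|x|_\infty+|y|_\infty)$ satisfy {\bf P2}, {\bf P3} and {\bf P3'} and never vanish, but $d^\om(0,nx)=O(\log n)$.

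(iii) In \cite{AP} one has $\kappa=0$ under {\bf P3'} for every $\xi>1$. We return to this in Subsection~\ref{sec:counter}. For shift-invariant and strictly positive passage times, $q_u\equiv0$ and the value of $\kappa$ is irrelevant.
\end{remark}

\subsection{Renormalization}\label{sec:renorm}
We may assume that $\mathbf t$ is decreasing, since the hypotheses are unchanged if we reverse the partial orders and replace $u$ by $-u$. Fix $u\in I$, $\theta>1$, and positive exponents $(w_k)_{k\geq0}$ such that
\begin{equation}\label{eq:w}
w_0=1,\qquad w_k\leq2w_{k-1},\qquad\sum_{k\geq1}\frac k{w_k}<\infty.
\end{equation}
The scheme has two integer parameters: a length $\ell$, large enough that $\cN\subset Q(0,\ell)$, and a spacing factor $D\geq1$, which will be $1$ under {\bf P3}. The constants $c,C$ do not depend on $\ell$, $D$ or $k$. Define
\[
b_0=5\ell,\qquad b_k=2b_{k-1}+3\ell+D\ell\lceil2^kk^{-\theta}\rceil,\qquad\text{so that}\quad 2^k\leq b_k\leq CD\ell2^k.
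\]
A \emph{$k$-cube} is a set $B=x+\{0,\dots,b_k\}^d$ with $x\in\ell\bbZ^d$, and $B^+$ is its $\ell$-neighborhood. A simple path \emph{crosses} $B$ if it lies in $B$ and has diameter at least $b_k-\ell$. Every simple path of diameter exactly $b_k-\ell$ crosses some $k$-cube: round its smallest coordinates down to $\ell\bbZ$. If the path lies in a $(k+1)$-cube, we can slide this $k$-cube so that it lies there too.

For a $k$-cube $B$ with $k\geq1$, let $\cA(B)$ be the non-empty set of pairs $(B_1,B_2)$ of $(k-1)$-cubes in $B$ such that
\begin{equation}\label{eq:gap}
\dist(B_1^+,B_2^+)\geq D\ell2^kk^{-\theta}.
\end{equation}
It has at most $N_k=(b_k/\ell+1)^{2d}\leq(CD2^k)^{2d}$ elements. Set
\begin{equation}\label{eq:H}
H_k=\prod_{j=1}^k(2N_j)^{1/w_j},\qquad H=\lim_{k\to\infty}H_k,\qquad p=\me^{-2}H^{-3}.
\end{equation}
By \eqref{eq:w}, $H$ is finite. For given $D$ it does not depend on $\ell$.

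Given $\zeta>0$, we attach a random variable $Y(B)$ to each cube. For a $0$-cube, $Y(B)$ is the maximum of $\me^{-\zeta t(\pi)}$ over the paths $\pi$ crossing $B$. For a $k$-cube with $k\geq1$, it is defined by
\begin{equation}\label{eq:Y}
Y(B)^{w_k}=\frac1{|\cA(B)|}\sum_{(B_1,B_2)\in\cA(B)}\big(Y(B_1)Y(B_2)\big)^{w_k/2}.
\end{equation}
Thus $Y(B)$ is an increasing function of $\om$ with values in $[0,1]$, supported on $B^+$. A fast crossing forces it to be large.

\begin{lemma}\label{lem:path}
If $\pi$ crosses a $k$-cube $B$, then $Y(B)\geq H_k^{-1}\exp(-\zeta2^{-k}t(\pi))$.
\end{lemma}

\begin{proof}
For $k=0$ this is the definition. For $k\geq1$ choose vertices $y_1,y_2$ of $\pi$ at distance at least $b_k-\ell$. Follow $\pi$ from $y_i$ towards the other vertex until the diameter reaches $b_{k-1}-\ell$. The resulting subpath $\pi_i$ crosses a $(k-1)$-cube $B_i\subset B$. Since $y_i\in B_i$, we have $\dist(B_1^+,B_2^+)\geq b_k-2b_{k-1}-3\ell$. Hence $(B_1,B_2)\in\cA(B)$, and $t(\pi_1)+t(\pi_2)\leq t(\pi)$ because the cubes are disjoint. Keeping only this term in \eqref{eq:Y} gives
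\[
Y(B)\geq N_k^{-1/w_k}\big(Y(B_1)Y(B_2)\big)^{1/2},
\]
and the claim follows by induction.
\end{proof}

For the sprinkling, set
\[
R_k=R_0k^{\theta/\chi}\quad(k\geq1),\qquad u_k=u+\sum_{j>k}R_j^{-\chi}\quad(k\geq0),
\]
where $R_0\geq R_P$ is fixed so large that $u_0\in I$. The next lemma is the core of the proof.

\begin{lemma}\label{lem:moment}
Suppose that $6^dq_{u_0}(\ell)<p$. Suppose also that for all $\zeta>0$, $k\geq1$, all $k$-cubes $B$ and all $(B_1,B_2)\in\cA(B)$, the functions $f_i=Y(B_i)^{w_k/2}$ satisfy
\begin{equation}\label{eq:step}
\bbE^{u_k}[f_1f_2]\leq\bbE^{u_{k-1}}[f_1]\,\bbE^{u_{k-1}}[f_2]+p^{w_k}.
\end{equation}
Then there is $\zeta>0$ such that
\begin{equation}\label{eq:tail}
\bbP^u\Big(\min_{|y|_\infty=b_k}d^\om(0,y)\leq2^k/\zeta\Big)\leq\me^{-w_k}\qquad\text{for all }k\geq1.
\end{equation}
\end{lemma}

\begin{proof}
We first find $\zeta$ such that, for all $k\geq0$ and all $k$-cubes $B$,
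\begin{equation}\label{eq:moment}
\bbE^{u_k}\big[Y(B)^{w_k}\big]\leq(H_kp)^{w_k}.
\end{equation}
A path crossing a $0$-cube $B$ has diameter at least $4\ell$, so it joins $Q(x,\ell)$ to $Q(x,2\ell)^c$ for one of the $6^d$ points $x\in B\cap\ell\bbZ^d$. Therefore
\[
\bbE^{u_0}[Y(B)]\leq 6^d\sup_x\bbP^{u_0}\big(\tau_\ell(x)\leq\eta\big)+\me^{-\zeta\eta}\leq p
\]
if we take $\eta$ small and then $\zeta$ large. Now let $k\geq1$. Since $w_k/2\leq w_{k-1}$, Jensen's inequality and the induction hypothesis give
\[
\bbE^{u_{k-1}}[f_i]\leq\bbE^{u_{k-1}}\big[Y(B_i)^{w_{k-1}}\big]^{w_k/(2w_{k-1})}\leq(H_{k-1}p)^{w_k/2}.
\]
By \eqref{eq:Y} and \eqref{eq:step}, the left-hand side of \eqref{eq:moment} is thus at most $(H_{k-1}p)^{w_k}+p^{w_k}\leq(H_kp)^{w_k}$.

On the event in \eqref{eq:tail}, some path from $0$ of diameter $b_k-\ell$ has passage time at most $2^k/\zeta$. By Lemma~\ref{lem:path}, $Y(B)\geq1/(\me H)$ for a $k$-cube $B$ containing $0$. There are at most $N_k\leq H^{w_k}$ such cubes. By Markov's inequality, {\bf P2} and \eqref{eq:moment}, the event has probability at most $H^{w_k}(\me H)^{w_k}(Hp)^{w_k}=\me^{-w_k}$.
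\end{proof}

In both cases of the theorem, $w_k$ will be a constant multiple of $g(2^k)$ for large $k$, and $g(L)/L$ will be non-increasing for large $L$. Then \eqref{eq:tail} implies \eqref{eq:main}. Indeed, for large $n$ choose $k$ with $b_k\leq n<b_{k+1}$. The ratio $n/2^k$ is at least $1$ and bounded in $n$, and $g(n)\leq(n/2^k)g(2^k)$. Small $n$ are covered by enlarging $c_1$.

So it only remains to check the two hypotheses of Lemma~\ref{lem:moment}. We will apply \eqref{eq:dec} at the levels $u_k$ and $u_{k-1}=u_k+R_k^{-\chi}$, with $R=R_k$ and
\[
L=L_k=R_0^{-1}D\ell\,2^kk^{-\beta},\qquad\text{where }\beta=\theta(1+1/\chi).
\]
The right-hand side of \eqref{eq:gap} equals $R_kL_k$. Since $\xi>1$, for all large $\ell$ and all $k,D\geq1$,
\begin{equation}\label{eq:L}
L_k\geq L_P\qquad\text{and}\qquad L_k^\xi\geq c(D\ell)^\xi2^k\geq b_k\geq\operatorname{diam}B_i^+.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} under condition {\bf P3}}
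Take $D=1$, and $\theta>1$ so close to $1$ that $a\beta<\gamma$. The function $g$ has the following properties.
\begin{enumerate}
\item[(a)] $g(2^k)$ grows faster than any power of $k$.
\item[(b)] $g(L)/L$ is non-increasing on $[2^{k_0},\infty)$ for some $k_0\geq1$. Indeed, with $s=\log L$ its logarithm is $0\wedge(as^\eps-s-\gamma\log s)$, and the expression in parentheses either tends to $+\infty$ or is eventually decreasing.
\item[(c)] $F(2^kk^{-\beta})/g(2^k)\to\infty$. For $\eps>1$ this follows from $g(L)\leq L$. For $\eps\leq1$ the map $s\mapsto s^\eps$ is $1$-Lipschitz on $[1,\infty)$, so $F(2^kk^{-\beta})\geq k^{-a\beta}F(2^k)$ for large $k$, and we use $a\beta<\gamma$.
\end{enumerate}
By (a) and (b), the exponents $w_k=g(2^{k\vee k_0})/g(2^{k_0})$ satisfy \eqref{eq:w}. By (c), and since $F$ increases to infinity, $\inf_{k\geq1}F(L_k)/w_k\to\infty$ as $\ell\to\infty$. As $p$ does not depend on $\ell$, by \eqref{eq:annulus} we can choose $\ell$ such that \eqref{eq:L} holds, $6^dq_{u_0}(\ell)<p$, and $\exp(-C_PF(L_k))\leq p^{w_k}$ for all $k\geq1$.

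The cubes $B_1^+$ and $B_2^+$ in \eqref{eq:gap} are separated by at least $R_kL_k$ in some coordinate. By \eqref{eq:L} we can enlarge them, away from each other in that coordinate, to cubes $Q(x_i,L_k^\xi)$ with the same separation. Now {\bf P3} gives \eqref{eq:step}.\qed

\subsection{Proof of Theorem~\ref{thm:main} under condition {\bf P3'}}
Take $\theta=2$, $w_k=2^k$ and $D=\lceil M\ell^{d/\xi-1}\rceil$. By \eqref{eq:L} we can fix the constant $M$ so that, for all large $\ell$,
\[
L_k^\xi\geq(d+1)(8\ell)^d2^k\qquad\text{for all }k\geq1.
\]
From \eqref{eq:H} we get $H\leq CD^{2d}$, hence $p\geq c\ell^{-\kappa}$. By \eqref{eq:annulus} we can therefore choose a large $\ell$ such that $6^dq_{u_0}(\ell)<p$ and $\exp(-C_PL_k^\xi)\leq p^{2^k}$ for all $k\geq1$.

Since $w_k/2=w_{k-1}$, iterating \eqref{eq:Y} writes $f_i=Y(B_i)^{2^{k-1}}$ as a convex combination of products of $2^{k-1}$ factors $Y(B')$, where the $B'$ are $0$-cubes in $B_i$. Each product is increasing and is supported on at most $(d+1)(8\ell)^d2^{k-1}\leq L_k^\xi$ vertices and edges of $B_i^+$. We apply {\bf P3'} to each pair of products and average. This gives \eqref{eq:step}.\qed

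\section{Examples}\label{sec:examples}

\subsection{Discrete Gaussian free field}
Since only \eqref{eq:dec} is needed, the known decoupling inequality for the free field can be used as it stands.

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Let $\bbP^u$ be the law of $\phi+u$ for $u\in I=(-1,h-h_*)$. Condition {\bf P2} is clear, and {\bf P1} holds because $\phi$ is a stationary Gaussian field whose covariances tend to zero. By \cite[Theorem~1.1]{DGRS}, for each $h'>h_*$ the probability that $\{\phi\geq h'\}$ connects $Q(0,L)$ to $Q(0,2L)^c$ tends to zero. This gives \eqref{eq:annulus} with $\kappa=0$. By \cite[Corollary~1.3, Proposition~1.4 and Remark~1.5]{PR}, increasing $[0,1]$-valued functions supported on sets of diameter at most $r$ at distance $s>0$ satisfy
\[
\bbE[f_1(\phi)f_2(\phi)]\leq\bbE[f_1(\phi)]\,\bbE[f_2(\phi+\delta)]+C(r+s)^d\exp(-c\delta^2s^{d-2}),\qquad\delta>0.
\]
Let $\chi<(d-2)/2$, $\delta=R^{-\chi}$ and $s\geq RL$. Then $\delta^2s^{d-2}\geq(s/L)^{d-2-2\chi}L^{d-2}$, so the exponential absorbs the prefactor when $r\leq2L^2$, $R\geq1$ and $L$ is large. Together with the symmetry $\phi\mapsto-\phi$, this gives {\bf P3} with $\xi=2$, $\eps=1$ and $a=d-2$. We apply Theorem~\ref{thm:main} at $u=0$, with $\chi$ close to $1/2$ if $d=3$.
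\end{proof}

\subsection{A counterexample under condition {\bf P3'}}\label{sec:counter}
This subsection plays no role in the proof of Theorem~\ref{thm:main}. It shows that $\kappa$ cannot be replaced by $0$ in case (ii).

\begin{prop}\label{prop:counter}
Let $d\geq3$. There is a shift-invariant law $\bbP$ of passage times $(t_e)\in\{0,1\}^{E_d}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\xi<d$ and all large $L$, the restrictions of $t$ to any two sets of at most $L^\xi$ edges at distance at least $L$ are independent.
\item[(b)] $\liminf_{L\to\infty}\bbP(\tau_L(0)=0)=0$.
\item[(c)] $\mu(x)=0$ for all $x\in\bbZ^d$.
\end{enumerate}
\end{prop}

By (a), $\bbP$ is mixing. So the constant family $\bbP^u=\bbP$ satisfies {\bf P1}, {\bf P2}, {\bf P3'} for every $\xi\in(1,d)$, and \eqref{eq:annulus} with $\kappa=0$, but its time constant vanishes.

\begin{remark}
The gap in \cite{AP} is in the proof of Lemma~2.8 there. The spacing at the first $K$ scales is multiplied by a factor $\rho$, which must grow like a power of the initial scale when $\xi<d$. In the count of embeddings of a binary tree of depth $k$, the resulting entropy is charged to $2^K-1$ nodes. It actually arises at the $2^k-2^{k-K}$ inner nodes closest to the leaves.
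\end{remark}

The construction rests on the fact that any $m-1$ out of $m$ random bits with a prescribed parity are independent and uniform. See \cite{BGP} for related uses of bounded independence in percolation. We build a hierarchy of graphs in which the state of each edge is the parity of many bits stored in the next finer graph. From now on distances are Euclidean, and $c,C$ depend only on $d$.

\subsubsection*{Nets}
An \emph{$A$-net} is a set $V\subset\bbZ^d$ whose points are at mutual distance at least $A$, and such that every point of $\bbR^d$ is within $dA$ of $V$. The next lemma is a quantitative form of a construction from \cite{HL,HSW}.

\begin{lemma}\label{lem:net}
For $A=2^N$, $N\geq1$, there is a shift-invariant random $A$-net with range of dependence at most $CN^CA$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1]{HL} there is a stationary $1$-dependent proper $4$-coloring of $\bbZ$. Put independent copies on all lines $x+z\bbZ$ with $z\in\bbZ^d$, $0<|z|\leq A$, and give each vertex the list of its colors. This coloring has range of dependence $A$, uses at most $\exp(CA^d)$ colors, and distinguishes points within distance $A$.

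Let $W_0=\bbZ^d$. For $1\leq j\leq N$, let $W_j$ be a maximal independent set of the graph on $W_{j-1}$ joining points at distance less than $2^j$. Then $W_N$ is an $A$-net, since $\sqrt d/2+2A\leq dA$. These graphs have degree at most $\Delta=5^d$, and we choose $W_j$ locally, using the color reduction of \cite{CV,GPS}. Write colors in binary. For each neighbor of $v$, record the first position at which its color differs from that of $v$, and the digit of $v$ there. Take the set of these records as the new color of $v$. A proper coloring with $q$ colors becomes a proper coloring with at most $(C\log q)^\Delta$ colors. After two such steps at most $CN^\Delta$ colors remain. Go through them in order, adding to $W_j$ each vertex with no neighbor added earlier. This rule only inspects the original coloring within distance $CN^\Delta2^j$, and we sum over $j$.
\end{proof}

We turn an $A$-net $V$ into a variant of the Gabriel graph \cite{GS}. Two points $v,w\in V$ with midpoint $o$ are adjacent if
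\begin{equation}\label{eq:gabriel}
|z-o|^2>|v-o|^2+A^2/4\qquad\text{for all }z\in V\setminus\{v,w\}.
\end{equation}
Edges have length at most $2dA$. If $z$ violates \eqref{eq:gabriel}, then $|z-v|^2+|z-w|^2\leq|v-w|^2+A^2/2$, so each term on the left is at most $|v-w|^2-A^2/2$. By induction, points of $V$ within distance $(2d+1)A$ are joined by a path of at most $C$ edges. Cutting a curve into pieces of length at most $A$, we get $K=K(d)$ such that the following holds, also for the lattice $\bbZ^d$ with $A=1$.
\begin{enumerate}
\item[(G1)] Given a curve of length $\lambda$ and vertices within $dA$ of its two ends, these vertices are joined by a path of at most $C(1+\lambda/A)$ edges which stays within $KA$ of the curve.
\end{enumerate}

Draw each edge $e$ as a segment with midpoint $o_e$. On the half-edge $[v,o_e]$, the affine function $x\mapsto|x-z|^2-|x-v|^2$ is non-negative for all $z\in V$, and at least $A^2/4$ if $z\notin e$, as one checks at the two ends. Consider half-edges $[v,o_e]$ and $[v',o_{e'}]$ with $v\neq v'$ and $e\neq e'$. Then $v'\notin e$ or $v\notin e'$, so the values of $|x-v'|^2-|x-v|^2$ on the two half-edges differ by at least $A^2/4$. Their distance is thus at least $A^2/(8|v-v'|)$. It is also at least $|v-v'|-2dA$, hence at least $A/(24d)$.

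Let $U_e$ be the ball of radius $A/(100d)$ around $o_e$. The \emph{star} of $v$ is the union of the half-edges at $v$, with the interiors of these balls removed. Since $o_e$ lies on both halves of $e$, we obtain:
\begin{enumerate}
\item[(G2)] The stars and the balls are at mutual distance at least $A/(100d)$, except that $U_e$ touches the stars of the two endpoints of $e$.
\end{enumerate}

\subsubsection*{Switches}
For a large constant $i_0$ and $i\geq1$, set
\[
s_i=2^{i+i_0},\qquad A_i=s_1\cdots s_i,\qquad m_i=\lfloor s_i^d/(i+i_0)\rfloor,\qquad h_i=(2K+2d+1)A_{i-1},
\]
with $A_0=1$. Let $G_0=(\bbZ^d,E_d)$, and let $G_i$, $i\geq1$, be the graphs of independent $A_i$-nets from Lemma~\ref{lem:net}.

For each edge $e$ of $G_i$, lay inside $U_e$ a tube of width $Ch_i$ which winds back and forth and contains two parallel lanes. Mark $m_i$ \emph{cells} along the tube, at mutual distance at least $h_i$. There is room for this when $i_0$ is large, because $m_ih_i^d\leq CA_i^d/i_0$. Connect the two ends of the first lane to the two stars touching $U_e$, and leave the ends of the second lane free. Given $m_i$ bits, one for each cell, run two \emph{wires} along the lanes. In a cell with bit $0$ they keep their lanes. In a cell with bit $1$ they exchange lanes, one passing above the other, which is possible as $d\geq3$.

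We keep each wire at distance at least $h_i$ from the other wire and from the stars to which it is not attached. The two wires come within $Ch_i$ of each other, and their length is at most $C(m_ih_i+A_i)$. All shapes are chosen in a translation-covariant way. The two stars are joined by a wire exactly when the sum of the bits is even.

Fix a depth $n$ and declare all edges of $G_n$ closed. For $i=n,\dots,1$ proceed as follows. Independently for each edge of $G_i$, choose its bits uniformly among the strings with even sum if the edge is open, and with odd sum if it is closed. Let $\Gamma_i\subset\bbR^d$ be the union of the stars and wires of $G_i$. Declare an edge of $G_{i-1}$ open if both its endpoints are within $KA_{i-1}$ of $\Gamma_i$, and closed otherwise. Finally, let $t_e=0$ on the open edges of $G_0$ and $t_e=1$ on the closed ones. The law $\bbP_n$ of $t$ is shift invariant.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
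\emph{Definition of $\bbP$ and proof of (a).} Condition on the nets. Say that an edge of $G_{i-1}$ \emph{sees} a cell of level $i$ if it has an endpoint within $KA_{i-1}$ of that cell. By the choice of $h_i$ it sees at most one cell, and its state depends on no other bit of level $i$. Given a finite set $S_0\subset E_d$, let $S_i$ be the set of edges of $G_i$ all of whose cells are seen by edges of $S_{i-1}$. Then $|S_i|\leq|S_{i-1}|/m_i$. For an edge outside $S_i$, the bits that are seen are independent and uniform, whatever the state of that edge. So the conditional law of the states on $S_{i-1}$, given those on $G_i$, depends only on the states on $S_i$.

If $|S_0|<M_j=m_1\cdots m_j$, then $S_j$ is empty, and the law of $t_{|S_0}$ is the same under all $\bbP_n$ with $n\geq j$. Hence $\bbP_n$ converges to a shift-invariant law $\bbP$, which agrees with $\bbP_j$ on every set of fewer than $M_j$ edges. Under $\bbP_j$, the time $t_e$ is determined by the first $j$ nets and by independent choices of bits, all within distance $CA_j$ of $e$. So $\bbP_j$ has range of dependence at most $\rho_j=CA_j(\log A_j)^C$. As $\log A_j$ is of order $j^2$, we have $\rho_{j+1}=A_j^{1+o(1)}$ and $M_j=A_j^{d-o(1)}$. For large $L$ choose $j$ with $\rho_j<L\leq\rho_{j+1}$. Then $M_j\geq L^{d-o(1)}>2L^\xi$, which proves (a).

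\emph{Proof of (b).} We work under $\bbP_n$ with $n>i$, and count isolated vertices as open clusters. By (G2) and the construction, distinct components of $\Gamma_i$ are at distance at least $h_i$. So each open cluster of $G_{i-1}$ with at least one edge lies within $KA_{i-1}$ of a single component of $\Gamma_i$. Such a component is either a free wire, or consists of the stars of one open cluster of $G_i$ and the wires attached to them. Hence every open cluster of $G_{i-1}$ lies within $CA_i$ of a single open cluster of $G_i$. Summing over the levels, there is $K'=K'(d)\in\bbN$ such that every open cluster of $G_0$ lies within $K'A_i$ of a single open cluster of $G_i$.

Let $L=3K'A_i$. If $\tau_L(0)=0$, an open cluster of $G_0$ of diameter larger than $2K'A_i$ meets $Q(0,L)$. The corresponding cluster of $G_i$ is then not a single vertex. Thus $G_i$ has an open edge within $CA_i$ of the origin, and so $\dist(0,\Gamma_{i+1})\leq CA_i$. In any cube of side $3A_{i+1}$, the set $\Gamma_{i+1}$ is covered by at most $C$ curves of length at most $C(m_{i+1}+s_{i+1})A_i$. Counting the lattice points of the central cube of side $A_{i+1}$ that are within $CA_i$ of these curves, we get by shift invariance
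\[
\bbP_n\big(\tau_L(0)=0\big)\leq C\,\frac{(m_{i+1}+s_{i+1})A_i^d}{A_{i+1}^d}\leq\frac Ci.
\]
This event depends on finitely many edges, so the bound holds under $\bbP$ as well.

\emph{Proof of (c).} We work again under $\bbP_n$ with $n>i$. By (G1), each curve in $\Gamma_i$ is followed within $KA_{i-1}$ by an open path of $G_{i-1}$. If $i\geq2$, this path is in turn followed within $CA_{i-1}$ by a curve in $\Gamma_{i-1}$ with the same endpoints. Iterating, we find a lattice path with zero passage time which stays within $CA_{i-1}$ of the original curve, and whose ends are within $CA_{i-1}$ of the ends of that curve.

Let $\{v,w\}$ be any edge of $G_i$, open or closed. One can go from $v$ to $w$ along the two half-edges and the wires of this edge, with at most one jump, of length at most $Ch_i$. Since $t\leq1$, a lattice path within $CA_i$ of $v$ therefore joins $v$ to $w$ in time at most $CA_{i-1}$. Now apply (G1) in $G_i$ to the segment $[0,y]$, where $y\in\bbZ^d$. Almost surely, some lattice path within $CA_i$ of this segment joins $0$ to $y$ in time at most
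\[
CA_i+C|y|/s_i.
\]
This event depends on finitely many edges, so it also has probability one under $\bbP$. Hence $\mu(x)\leq C|x|/s_i$ for every $i$, and $\mu(x)=0$.
\end{proof}

\end{document}
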